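\documentclass{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Norm}{\mathcal{N}}

\title{Nearest Neighbour Statistics of Mixing Sequences With Application to the Azadkia-Chatterjee Coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a central limit theorem for sums over the edges of nearest neighbour graphs built from a stationary sequence with summable $\beta$-mixing coefficients. Nothing else is assumed about the marginal or joint distributions, and the normal approximation is uniform over all of them. As an application, we show that Chatterjee's rank correlation and the unconditional and conditional Azadkia-Chatterjee coefficients are asymptotically normal for such sequences, in any dimension and in the presence of ties and singular components. For the Azadkia-Chatterjee coefficients this is new even for independent observations. The result is sharp in two respects: no non-summable mixing rate suffices, and the variance of the approximating normal law need not converge.
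\end{abstract}

\tableofcontents

\section{Introduction}
Suppose that we observe $(X_i,Y_i,Z_i)$, $i=1,\ldots,n$, where the responses $Y_i$ are real and the predictors $X_i$ and $Z_i$ lie in Euclidean spaces. Put $r_i=\#\{j \mid Y_j\le Y_i\}$ and $l_i=\#\{j \mid Y_j\ge Y_i\}$. Let $N(i)$ be the index of the nearest neighbour of $X_i$, and $M(i)$ that of $(X_i,Z_i)$, with ties broken independently and uniformly at random. \cite{AC} introduced the coefficient of conditional dependence
$$
T_n(Y,Z\mid X)=\frac{\sum_i (r_i\wedge r_{M(i)}-r_i\wedge r_{N(i)})}{\sum_i (r_i-r_i\wedge r_{N(i)})}.
$$
If there is no $X$, one uses instead
$$
T_n(Y,Z)=\frac{\sum_i \{n(r_i\wedge r_{M(i)})-l_i^2\}}{\sum_i l_i(n-l_i)}
\qquad\text{or}\qquad
\xi_n=1-\frac{n\sum_{i<n}|r_{[i+1]}-r_{[i]}|}{2\sum_i l_i(n-l_i)}.
$$
The last statistic is the rank correlation of \cite{C21}. It requires $Z$ to be real, and $[1],\ldots,[n]$ lists the indices by increasing $Z_i$, with ties in random order. All three statistics estimate
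\begin{equation}\label{eq:T}
T=1-\frac{\int \E\,\Var(\one\{Y\ge y\}\mid X,Z)\,\mathrm dP^Y(y)}{\int \E\,\Var(\one\{Y\ge y\}\mid X)\,\mathrm dP^Y(y)},
\end{equation}
where $P^Y$ is the law of $Y$ and an absent $X$ is read as a constant. This number is $0$ exactly under conditional independence of $Y$ and $Z$ given $X$, and $1$ exactly when $Y$ is a function of $(X,Z)$. It extends the measure of \cite{DSS}.

Much of the appeal of these coefficients is that, for i.i.d.\ data, they are consistent without any regularity assumption. Their distribution theory is less general. The case of a response independent of the predictors was treated by \cite{C21}, \cite{DGS}, \cite{SDH} and \cite{HH}. \cite{LH} proved asymptotic normality of $\xi_n$ and $T_n(Y,Z)$ for continuous distributions, and \cite{GHL} recently did so for $T_n(Y,Z\mid X)$, again under continuity assumptions. \cite{K} removed all such assumptions for $\xi_n$. His proof relies on the order statistics of a real predictor, and he leaves the Azadkia-Chatterjee coefficient as an open problem.

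All of these results concern independent observations. This excludes some of the most natural uses of the coefficients. With lagged values of a time series as predictors, $\xi_n$ is a nonlinear autocorrelation, and $T_n(Y,Z\mid X)$ is a nonlinear partial autocorrelation or a measure of Granger causality.

In this article we remove both restrictions. We show that the three coefficients are asymptotically normal for every strictly stationary sequence with
\begin{equation}\label{eq:sum}
\sum_{k\ge1}\beta(k)<\infty,
\end{equation}
provided that their denominators do not degenerate. Condition \eqref{eq:sum} is the classical rate from the central limit theorem for a bounded sample mean \citep{I}, and we show that it cannot be weakened. We also show that the literal analogue of Kroll's theorem, with a fixed limiting variance, is false for $T_n(Y,Z)$. The variance must be allowed to depend on $n$, even for i.i.d.\ data.

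These results follow from a central limit theorem for general sums over the edges of nearest neighbour graphs. For independent points such theorems go back to \cite{BB}, and \cite{C08} gave one which needs no density. In a time series, the observations may cluster or repeat, and consecutive lag vectors have singular joint laws. The sample therefore need not resemble an i.i.d.\ sample, even locally, and our proof makes no comparison with one. It starts from the martingale method for geometric functionals \citep{KL,PY}. The main new ingredient is a distribution-free bound, of the optimal order $1/n$, on the probability that two observations far apart in time interact through the graph.

Section \ref{sec:prelim} fixes notation. The general theorem is stated in Section \ref{sec:main}, and its applications in Section \ref{sec:appl}. Sections \ref{sec:proofmain}, \ref{sec:proofrank} and \ref{sec:proofsharp} contain the proofs for the general theorem, the rank correlations and the counterexamples, respectively.

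\section{Preliminaries}\label{sec:prelim}
\subsection{Basic Concepts and Notation}
Throughout, $(W_t)_{t\in\mathbb Z}$ is a strictly stationary sequence in a standard Borel space $E$, with marginal law $P$. We write $Pf=\int f\,\mathrm dP$ and $W_S=(W_t)_{t\in S}$. Intervals of times are intervals of integers. The Wasserstein distance of order one is denoted by $d_1$.

For $k\ge1$, $\beta(k)$ is the total variation distance between the joint law of $W_{(-\infty,0]}$ and $W_{[k,\infty)}$ and the product of their laws. We set $\beta(0)=1$. Since $\beta$ is non-increasing, \eqref{eq:sum} implies $k\beta(k)\to0$. We use the following facts.
\begin{enumerate}
\item[(F1)] The observations in $r$ intervals at mutual distance at least $k$ have a joint law within $(r-1)\beta(k)$ of the product law. Consequently, if $S$ has distance at least $k$ from an interval $I$, possibly on both sides, the law of $(W_I,W_S)$ is within $3\beta(k)$ of the product law. We call the passage to the product law \emph{decoupling}.
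\item[(F2)] Let $\mathcal G\subseteq\sigma(W_{(-\infty,s]})$, let $A$ be $\mathcal G$-measurable and let $f$ be bounded. Then $\E[f(A,W_{[s+k,\infty)})\mid\mathcal G]$ differs by at most $2\|f\|_\infty\beta(k)$ in $L_1$ from the integral of $f(A,\cdot)$ under the law of $W_{[s+k,\infty)}$. To see this, multiply the difference by its sign and decouple.
\item[(F3)] Under \eqref{eq:sum} there is a function $b:E\to[1,\infty)$ with $Pb\le 1+4\sum_{k\ge1}\beta(k)$ such that, for all $\ell$ and all bounded $f$,
$$
\Var\Big(\sum_{t=1}^\ell f(W_t)\Big)\le \ell\,P(bf^2).
$$
This is due to \cite{V}; see also Chapter 1 of \cite{R}.
\end{enumerate}

\subsection{Neighbour Rules}
A \emph{family} $\omega=(w_i)$ is a finite indexed collection of points of $E$, in which repetitions are allowed. We write $i\in\omega$ for its indices, $\omega+\eta$ for a disjoint union, and $\omega-i$ for $\omega$ with one index removed.

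\begin{definition}
A \emph{neighbour rule} assigns to each $w\in E$ a total preorder $\preceq_w$ on $E$, such that $\{(w,z,z')\mid z\preceq_w z'\}$ is measurable. For a non-empty family $\omega$, let $\lambda_{w,\omega}$ be the uniform distribution on the indices of the $\preceq_w$-minimal points of $\omega$. Let $\rho_\omega(w,w')$ be the weight which $\lambda_{w,\omega+w'}$ gives to the added point $w'$. The rule has \emph{degree} at most $\gamma$ if
\begin{equation}\label{eq:degree}
\sum_{i\in\omega}\rho_{\omega-i}(w_i,w')\le\gamma\qquad\text{for all }\omega\text{ and }w'.
\end{equation}
\end{definition}

Thus $\rho_\omega(w,w')$ is the probability that $w$ prefers $w'$ to all points of $\omega$. We need three examples.

The \emph{Euclidean rule} orders points by the distance between predictors $x\in\mathbb R^d$. It has degree at most $3^d$, by the argument of \cite{S}. Indeed, the indices with $x_i=x'$ contribute at most $1$ to \eqref{eq:degree}, and any two other contributing points subtend an angle of at least $\pi/3$ at $x'$.

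The \emph{trivial rule}, under which all points are tied, is the Euclidean rule of a constant predictor.

For the \emph{cyclic rule}, attach independent uniform variables $U_t$ to a real predictor $Z_t$, which does not change $\beta$, and order the pairs $(z,u)$ lexicographically. The order $\preceq_w$ lists first the points not below $w$ and then those below $w$, each in increasing order. This rule has degree at most $2$. It links each observation to its successor, and the largest to the smallest.

For every rule and $j\in\omega$,
\begin{equation}\label{eq:restrict}
\lambda_{w,\omega+\eta}(j)=\{1-\lambda_{w,\omega+\eta}(\eta)\}\,\lambda_{w,\omega}(j).
\end{equation}
In particular, weights decrease when points are added. Hence $\rho_\omega$ decreases in $\omega$, while $\lambda_{w,\omega+\eta}(\eta)$ decreases in $\omega$, increases in $\eta$ and satisfies
\begin{equation}\label{eq:union}
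\lambda_{w,\omega+\eta}(\eta)\le1\wedge\sum_{s\in\eta}\rho_\omega(w,w_s).
\end{equation}

\section{A Central Limit Theorem for Nearest Neighbour Statistics}\label{sec:main}
Consider $R$ neighbour rules and measurable kernels $g_1,\ldots,g_R:E^2\to[-1,1]$. Given $W_1,\ldots,W_n$, draw indices $N_r(i)$ independently, where $N_r(i)$ has the distribution $\lambda_{W_i,W_{[1,n]}-i}$ of the $r$-th rule. A \emph{nearest neighbour statistic} is a sum
\begin{equation}\label{eq:F}
F_n=\sum_{r=1}^R\sum_{i=1}^n g_r(W_i,W_{N_r(i)}),
\end{equation}
in which any of the $R$ inner sums may be \emph{averaged}, that is, replaced by its conditional expectation given the sample.

\begin{theorem}\label{thm:main}
Fix $R$, $\gamma$ and a non-increasing summable sequence $(\beta_k)$. There are a constant $C$ and a sequence $\varepsilon_n\to0$, depending only on these, with the following property. If $\beta(k)\le\beta_k$ for all $k$, and $F_n$ is a nearest neighbour statistic whose rules have degree at most $\gamma$, then
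$$
d_1\left(\frac{F_n-\E F_n}{\sqrt n},\ \Norm(0,s_n^2)\right)\le\varepsilon_n,
\qquad\text{where}\quad s_n=\sqrt{\frac{\pi}{2n}}\,\E|F_n-\E F_n|\le C.
$$
\end{theorem}

The normalisation by the first absolute moment is as in \cite{DDP}. Because the theorem is uniform, the kernels and the law of the sequence may change with $n$. We need this freedom to deal with ranks.

Let us describe the proof. We reveal the sample in blocks of length $p$, slightly smaller than $\sqrt n$. Removing a block changes the averaged statistic by $\mathcal O(p)$, so the martingale differences are negligible individually. However, this bound only gives a total variance of order $np$, and we need order $n$.

To gain the factor $p$, we write the effect of a block as a sum of one term per observation. We show that each term is determined by the distant part of the sample and a time window of radius $j$, up to an $L_1$-error of order $\beta(j)+p/n$. These errors have a bounded sum over $j\le p$ because of \eqref{eq:sum} and $p^2=o(n)$. There is no room for a logarithmic loss here.

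The term $p/n$ comes from chance encounters between distant observations. It cannot be bounded through $P$ alone, since the sequence may visit some regions in rare, long bursts, and then miss them although their probability is much larger than $1/n$. We therefore measure neighbourhoods by $b^{-1}P$, with $b$ from (F3), which discounts such regions by the right amount. The same estimates show that the conditional variances of the martingale are nearly deterministic.

\section{Applications}\label{sec:appl}
\subsection{The Coefficients of Chatterjee and Azadkia-Chatterjee}
Let $(X_t,Y_t,Z_t)_{t\in\mathbb Z}$ be strictly stationary, and let $\theta_n$ be one of
$$
\text{(I)}\ \ \xi_n,\qquad\text{(II)}\ \ T_n(Y,Z),\qquad\text{(III)}\ \ T_n(Y,Z\mid X).
$$
Since $\sum_ir_i=\sum_il_i$, we have $\theta_n=1-Q_n/Q_n^\circ$ with
$$
Q_n=\begin{cases}\frac1{2n^2}\sum_{i<n}|r_{[i+1]}-r_{[i]}|&\text{in (I)},\\[1mm] \frac1{n^2}\sum_i(r_i-r_{M(i)})_+&\text{in (II), (III)},\end{cases}
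\qquad
Q_n^\circ=\begin{cases}\frac1{n^3}\sum_il_i(n-l_i)&\text{in (I), (II)},\\[1mm] \frac1{n^2}\sum_i(r_i-r_{N(i)})_+&\text{in (III)}.\end{cases}
$$
We set $\theta_n=1$ if $Q_n^\circ=0$, and centre at $\tau_n=1-\E Q_n/\E Q_n^\circ$.

In a time series, an observation can have a copy of itself as its nearest neighbour, and then $\theta_n$ need not estimate $T$. Call $(X_t)$ \emph{non-repeating} if for each $k\ge1$, almost surely, $X_k=X_0$ implies that $X_0$ is an atom of its law. Every i.i.d.\ sequence and every discrete sequence is non-repeating. So is a vector sequence whose coordinates are non-repeating. Asymptotic normality does not depend on this property.

\begin{theorem}\label{thm:rank}
Assume \eqref{eq:sum}. In cases (I) and (II), assume that $Y$ is not almost surely constant. In case (III), assume that $\liminf_n\E Q_n^\circ>0$, which holds if $(X_t)$ is non-repeating and $Y$ is not almost surely a function of $X$.
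\begin{enumerate}
\item There is a bounded sequence $\sigma_n\ge0$ such that the bounded Lipschitz distance between the law of $\sqrt n(\theta_n-\tau_n)$ and $\Norm(0,\sigma_n^2)$ tends to $0$.
\item If $(Z_t)$, and in case (III) also $(X_t)$, is non-repeating, then $\tau_n\to T$.
\item For i.i.d.\ data, $\E\theta_n=\tau_n+\mathcal O(1/n)$.
\end{enumerate}
\end{theorem}

For i.i.d.\ data, the assumption says only that the denominator in \eqref{eq:T} is not zero. Hence $\sqrt n(\theta_n-\E\theta_n)$ is asymptotically normal whenever $T$ is defined. In general the centring cannot be replaced by $T$; \cite{K} gives a counterexample in case (I).

\begin{theorem}\label{thm:positive}
Let the data be i.i.d. In cases (I) and (II), assume that $Y$ is not almost surely a function of $Z$. In case (III), assume that with positive probability the conditional laws of $Y$ given $(X,Z)$ and of $Z$ given $X$ are both non-degenerate. Then $\liminf_n\sigma_n>0$, and so $\sqrt n(\theta_n-\E\theta_n)/\sigma_n\rightsquigarrow\Norm(0,1)$.
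\end{theorem}

We do not have such a criterion for general time series. Confidence intervals can nevertheless be formed without any knowledge of $\sigma_n$, by the batching device of \cite{IM}.

\begin{corollary}\label{cor:ci}
Under the assumptions of Theorem \ref{thm:rank}, fix $K\ge2$ and compute the coefficient on $K$ stretches of length $n$, separated by gaps tending to infinity. Let $\bar\theta$ and $\hat s$ be the mean and sample standard deviation of the results, and $t$ the $(1-\alpha/2)$-quantile of Student's law with $K-1$ degrees of freedom. For every $\delta>0$,
$$
\liminf_{n\to\infty}\Prob\big(|\bar\theta-\tau_n|\le t\hat s/\sqrt K+\delta/\sqrt n\big)\ge1-\alpha.
$$
If $\liminf_n\sigma_n>0$, the probability with $\delta=0$ tends to $1-\alpha$.
\end{corollary}

\subsection{Sharpness}
Neither the mixing rate nor the dependence of $\sigma_n$ on $n$ is an artefact of our proof.

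\begin{theorem}\label{thm:rate}
Let $a(k)\downarrow0$ with $\sum_ka(k)=\infty$. There is a strictly stationary sequence $(Y_t,Z_t)$ in $\{0,1\}^2$ with $\beta(k)\le a(k)$ for all $k\ge1$, such that $\sqrt n(\xi_n-c_n)$ is not tight for any constants $c_n$.
\end{theorem}

\begin{theorem}\label{thm:nolimit}
There is an atomless law on $[0,1]^2$ such that, if the data are i.i.d., $Z$ has this law and $Y$ is uniform and independent of $Z$, then $\sqrt n\,T_n(Y,Z)$ has two centred normal subsequential limits with different variances.
\end{theorem}

\section{Proofs for Nearest Neighbour Statistics}\label{sec:proofmain}
In this section $\beta(k)$ stands for the bound $\beta_k\wedge 1$, with $\beta(0)=1$, and $n$ is large. Constants $C$ depend only on $(\beta_k)$, $\gamma$ and $R$. The same is true of $o(\cdot)$ terms, except that these may also depend on parameters which are explicitly held fixed. Until the last step of the proof, all sums in \eqref{eq:F} are averaged. We write the argument for $R=1$. For general $R$, one sums the functions $F$, $\varphi_t$ and $\Lambda$ below over $r$.

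Choose integers $p=p_n$ and $q=q_n\to\infty$ with
\begin{equation}\label{eq:pq}
q=o(p),\qquad p=o(\sqrt n),\qquad \beta(q)=o(p/n),\qquad\sum_{k\ge q}\beta(k)=o(p/\sqrt n).
\end{equation}
For example, take $p=\lceil\epsilon_n\sqrt n\rceil$ and $q=\lceil\epsilon_n^2\sqrt n\rceil$, where $\epsilon_n\to0$ slowly enough. Note that $p\beta(q)\to0$.

\subsection{The Effect of Inserting Points}
Put $\bar g_\omega(w)=\sum_{j\in\omega}\lambda_{w,\omega}(j)g(w,w_j)$, with $\bar g_\emptyset=0$, and $F(\omega)=\sum_{i\in\omega}\bar g_{\omega-i}(w_i)$. Then $F_n=F(W_{[1,n]})$. By \eqref{eq:degree} and \eqref{eq:restrict},
\begin{equation}\label{eq:lip}
|F(\omega+w)-F(\omega)|\le1+2\gamma.
\end{equation}
If $\omega$ has at least two points, \eqref{eq:restrict} also gives
\begin{equation}\label{eq:insert}
F(\omega+\eta)-F(\omega)=\sum_{t\in\eta}\varphi_t(\omega,\eta),
\end{equation}
where
$$
\varphi_t(\omega,\eta)=\bar g_{\omega+\eta-t}(w_t)+\sum_{i\in\omega}\lambda_{w_i,\omega-i+\eta}(t)\,\{g(w_i,w_t)-\bar g_{\omega-i}(w_i)\}.
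$$
We have $|\varphi_t|\le1+2\gamma$. Another point influences $\varphi_t$ only if it is chosen by $w_t$, chooses $w_t$, or competes with $w_t$ for a point of $\omega$. The three possibilities are recorded by
$$
\Lambda_\omega(w;\zeta)=\sum_{s\in\zeta}\{\rho_\omega(w,w_s)+\rho_\omega(w_s,w)\}+\sum_{i\in\omega}\rho_{\omega-i}(w_i,w)\Big\{1\wedge\sum_{s\in\zeta}\rho_{\omega-i}(w_i,w_s)\Big\},
$$
which is increasing and subadditive in $\zeta$.

\begin{lemma}\label{lem:local}
Let $\omega$ have at least two points and let $t\in\eta$. For all families $\omega'$ and $\eta'$,
$$
|\varphi_t(\omega+\omega',\eta+\eta')-\varphi_t(\omega,\eta)|\le C\{1\wedge\Lambda_\omega(w_t;\omega'+\eta')\}.
$$
\end{lemma}
\begin{proof}
Put $\zeta=\omega'+\eta'$. By \eqref{eq:restrict} and \eqref{eq:union}, the first term of $\varphi_t$ changes by at most $2\sum_{s\in\zeta}\rho_\omega(w_t,w_s)$. Each $i\in\omega'$ adds a summand of size at most $2\rho_\omega(w_i,w_t)$.

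For $i\in\omega$, let $\pi_i=\lambda_{w_i,\omega-i+\zeta}(\zeta)$. The weight of $t$ in the $i$-th summand is at most $\rho_{\omega-i}(w_i,w_t)$, and by \eqref{eq:restrict} it is multiplied by a factor in $[1-\pi_i,1]$. The value $\bar g_{\omega-i}(w_i)$ changes by at most $2\pi_i$. So this summand changes by at most $4\pi_i\rho_{\omega-i}(w_i,w_t)$. By \eqref{eq:union}, the total change is at most $4\Lambda_\omega(w_t;\zeta)$. It is also at most $2+4\gamma$.
\end{proof}

\subsection{Interactions Between Distant Observations}
With $b$ from (F3), define the probability measure
$$
\mathrm d\nu=\frac{b^{-1}\,\mathrm dP}{P(b^{-1})}.
$$
The normalising constant lies in $[1/Pb,1]$. The next lemma says that, when measured by $\nu$, nearest neighbour balls and Voronoi cells are as small as for independent points.

\begin{lemma}\label{lem:reference}
Let $\zeta$ be the union of five independent copies of $W_{[1,\ell]}$. For every $w\in E$,
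$$
\|\nu\rho_\zeta(w,\cdot)\|_{L_4}+\|\nu\rho_\zeta(\cdot,w)\|_{L_4}\le C/\ell.
$$
Moreover, $\E\iint\rho_\zeta\,\mathrm dP\,\mathrm dP\le C/\ell$.
\end{lemma}
\begin{proof}
Let $f:E\to[0,1]$. By (F3), the variance of $\Sigma=\sum_{t\le\ell}(f/b)(W_t)$ is at most its mean $\mu=\ell P(f/b)$. Chebyshev's inequality gives
\begin{equation}\label{eq:miss}
\E\prod_{t\le\ell}\{1-f(W_t)\}\le\E e^{-\Sigma}\le\frac4\mu+e^{-\mu/2}\le\frac C{\ell\,\nu f}.
\end{equation}
For $u\in[0,1]$, take $f(z)=\one\{z\prec_ww'\}+u\one\{z\sim_ww'\}$ and put $h(w,w',u)=\nu f$. For every family $\omega$,
$$
\rho_\omega(w,w')=\int_0^1\prod_{i\in\omega}\{1-f(w_i)\}\,\mathrm du.
$$
Apply this first to $m$ independent points with law $\nu$. The expectation is then $\int_0^1(1-h)^m\,\mathrm du$. By exchangeability, its $\nu$-integral over $w'$ equals $1/(m+1)$. By exchangeability and \eqref{eq:degree}, its $\nu$-integral over $w$ is at most $\gamma/(m+1)$. For $s\le1/2$ and $m=\lfloor1/s\rfloor$ we have $(1-s)^m\ge1/4$. Hence, with either of $w,w'$ fixed, the set $\{h\le s\}$ has measure at most $4\gamma s$ under $\nu\otimes\mathrm du$. This is trivially true for $s>1/2$ as well.

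For the family $\zeta$, \eqref{eq:miss} shows that the product has $L_4$-norm at most $\{1\wedge C/(\ell h)\}^{5/4}$. The integral of this bound under $\nu\otimes\mathrm du$, in either variable, is at most $C/\ell$. Minkowski's inequality proves the first claim. For the second, use $\mathrm dP\le b\,\mathrm d\nu$ and $2b(w)b(w')\le b(w)^2+b(w')^2$. By the first claim, the integral is at most $(C/\ell)\,\nu(b^2)$, and $\nu(b^2)\le(Pb)^2$.
\end{proof}

\begin{lemma}\label{lem:rare}
Let $D,D'\subseteq[1,n]$ be intervals with at most $5p$ elements, possibly empty. Put $S=[1,n]\setminus(D\cup D')$, $\omega=W_S$ and $\Lambda(w)=1\wedge\Lambda_\omega(w;W_D)$. Then
\begin{enumerate}
\item[(a)] $\E\sum_{i\in S}\{P\rho_{\omega-i}(W_i,\cdot)\}^2\le C/n$,
\item[(b)] $\E\,P\Lambda\le Cp/n$,
\item[(c)] $\E(\nu\Lambda)^2\le C(p^2n^{-3/2}+n^{-1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D^+$ consist of the times in $[1,n]$ within distance $p$ of $D$, and put $S'=S\setminus D^+$. Cut $[1,n]$ into twenty segments of length $\ell=\lfloor n/20\rfloor$ or $\ell+1$. At most four of them meet $D^+\cup D'$. For each segment $K$ we can therefore choose five other segments inside $S'$ such that no two of the six are adjacent. Let $\zeta_K$ consist of the first $\ell$ observations from each of these five. Decoupling the six segments costs $5\beta(\ell)\le C/n$ in total variation. Afterwards, Lemma \ref{lem:reference} applies to $\zeta_K$ conditionally on $W_K$.

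(a) By the Cauchy-Schwarz inequality and the monotonicity of $\rho$, the sum over $i\in S\cap K$ is at most
$$
\sum_{i\in S\cap K}P\{b\,\rho_{W_{S\cap K}-i}(W_i,\cdot)\}\cdot\nu\rho_{\zeta_K}(W_i,\cdot).
$$
The first factors depend only on $W_K$, and by \eqref{eq:degree} their sum is at most $\gamma Pb$. The second factors are at most $1$, and after decoupling they have conditional mean at most $C/n$. Summing over $K$ proves (a). The same proof works with $S'$ in place of $S$.

(b) Put $\omega'=W_{S'}$. In the last sum of $\Lambda_\omega$, bound the braces by $1$ when $i\in D^+$. This shows that $\Lambda_\omega(w;W_D)$ is at most
$$
\sum_K\sum_{s\in D^+\cap K}\{\rho_{\zeta_K}(w,W_s)+\rho_{\zeta_K}(W_s,w)\}
+\sum_{s\in D}\sum_{i\in S'}\rho_{\omega'-i}(W_i,w)\rho_{\omega'-i}(W_i,W_s).
$$
Truncate the term of each $K$, and the final double sum, at $1$. Then integrate over $w$ under $P$ and take expectations. After decoupling, each $K$ contributes at most $Cp/n$ by Lemma \ref{lem:reference}. In the final double sum, decouple $W_D$ from $W_{S'}$ at cost $3\beta(p)\le p/n$. What remains is at most $\#D$ times the expression in (a) for $S'$.

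(c) By \eqref{eq:degree}, $\nu\Lambda\le1\wedge(Cp\max_K\Theta_K)$, where
$$
\Theta_K=\max_{i\in K}\{\nu\rho_{\zeta_K}(\cdot,W_i)+\nu\rho_{\zeta_K}(W_i,\cdot)\}.
$$
After decoupling, $\E\Theta_K^4\le n\cdot Cn^{-4}$, and so $\E\Theta_K^2\le Cn^{-3/2}$. Adding the cost of decoupling and summing over $K$ proves (c).
\end{proof}

\subsection{Martingale Approximation}
Partition $[1,n]$ into consecutive intervals $I_1,\ldots,I_m$ with lengths between $p$ and $2p$. Let $\E_c$ denote conditional expectation given the observations in $I_1\cup\cdots\cup I_c$, with $\E_0=\E$. For a given $c$, we use the following notation:
\begin{itemize}
\item $I$ is $I_c$ together with the next $q$ times, or just $I_c$ if $c=m$;
\item $I^+$ is the set of times in $[1,n]$ within distance $q$ of $I$;
\item $A$ and $A'$ are the parts of $[1,n]$ before and after $I^+$, and $\omega=W_{A\cup A'}$;
\item $B$ is the set of $t\in I_c$ at distance at least $2q$ from $\mathbb Z\setminus I_c$.
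\end{itemize}
Put $\Delta_c=F(W_{[1,n]})-F(W_{[1,n]\setminus I})$ and
$$
\chi_t^j=\varphi_t(\omega,W_{[t-j,t+j]}),\qquad\delta_k=\sum_{u\ge0}\beta(k)\wedge\beta(u).
$$
By dominated convergence, $\delta_k\to0$. The next lemma replaces the effect of a block by a sum of functions of short windows.

\begin{lemma}\label{lem:block}
Fix $k\ge0$. There is a function $\kappa_c$ with $|\kappa_c|\le Cp$ such that, uniformly in $c$,
$$
\E\Big\{\Delta_c-\sum_{t\in B}\chi_t^k-\kappa_c(\omega)\Big\}^2\le Cp\,\delta_k+o(p).
$$
\end{lemma}
\begin{proof}
By \eqref{eq:insert}, $\Delta_c=\sum_{t\in I}\phi_t$ with $\phi_t=\varphi_t(\omega+W_{I^+\setminus I},W_I)$. Let $j_t$ be the largest $j$ with $[t-j,t+j]\subseteq I$. For $j\le j_t$, Lemma \ref{lem:local} gives
$$
|\phi_t-\chi_t^j|\le C\{1\wedge\Lambda_\omega(W_t;W_{I^+\setminus[t-j,t+j]})\}.
$$
Decouple $W_t$ from all times outside its window and apply Lemma \ref{lem:rare}(b) with $D=I^+$. This yields
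\begin{equation}\label{eq:ned}
\E|\phi_t-\chi_t^j|\le Ca_j,\qquad a_j=\beta(j)+p/n.
\end{equation}
The differences are bounded, and each value of $j_t$ occurs at most twice. Hence
$$
\E\Big\{\sum_{t\in I}(\phi_t-\chi_t^{j_t})\Big\}^2\le C\sum_{s,t\in I}a_{j_s}\wedge a_{j_t}\le C\sum_{j\le3p}(j+1)\beta(j)+\frac{Cp^3}n=o(p).
$$

It remains to treat the sum of $e_t=\chi_t^{j_t}-\one\{t\in B\}\chi_t^k$ over $t\in I$. It is a function of $(\omega,W_I)$, bounded by $Cp$. We may decouple $\omega$ from $W_I$, since this changes second moments by at most $Cp^2\beta(q)=o(p)$. As $\beta(q)\le p/n$, \eqref{eq:ned} shows that under the product law
$$
\E|\chi_t^j-\chi_t^{j'}|\le Ca_j\qquad\text{for }j\le j'\le j_t.
$$
Under this law, define $\kappa_c(\omega)=\E[\sum_te_t\mid\omega]$.

Given $s,t\in I$, put $j=\lfloor|s-t|/3\rfloor$, and shrink to radius $j$ all windows in $e_s$ and $e_t$ which are larger. This costs $Ca_j$ in $L_1$ and leaves windows at distance at least $j$. Therefore $\E|\Cov(e_s,e_t\mid\omega)|\le Ca_j$. For $t\in B$ we also have the bound $C\E|e_t|\le Ca_k$. Since $I\setminus B$ has at most $5q$ elements,
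$$
\E\,\Var\Big(\sum_{t\in I}e_t\,\Big|\,\omega\Big)\le Cp(\delta_k+p^2/n)+Cq(1+p^2/n)=Cp\,\delta_k+o(p).\qedhere
$$
\end{proof}

Keep $k$ fixed, write $V_t=W_{[t-k,t+k]}$ and let $P_V$ be its law. Integrating out $W_{A'}$ in $\chi_t^k$ under its marginal law gives $\psi_c(V_t)$, where $\psi_c$ is a bounded random function determined by $W_A$. Define
$$
d_c^{\,*}=\sum_{t\in B}\{\psi_c(V_t)-P_V\psi_c\},\qquad M_{n,k}=\frac1{\sqrt n}\sum_{c=1}^m(d_c^{\,*}-\E_{c-1}d_c^{\,*}).
$$
The summands of $M_{n,k}$ are martingale differences.

\begin{lemma}\label{lem:mart}
For fixed $k$, $\E|n^{-1/2}(F_n-\E F_n)-M_{n,k}|\le C\sqrt{\delta_k}+o(1)$.
\end{lemma}
\begin{proof}
We have
$$
F_n-\E F_n=\sum_c(\E_c-\E_{c-1})F(W_{[1,n]\setminus I})+\sum_c(\E_c-\E_{c-1})\Delta_c.
$$
For the first sum, build $W_{[1,n]\setminus I}$ from the observations before $I$ by inserting those after $I$ in the order $n,n-1,\ldots$. By \eqref{eq:lip}, the increment caused by $W_t$ is a bounded function of $W_{[t,n]}$ and the observations before $I$. By (F2), its images under $\E_c$ and $\E_{c-1}$ are within $C\beta(t-\max I_c)$ in $L_1$ of the same random variable. The first sum thus has $L_1$-norm at most $C(n/p)\sum_{j\ge q}\beta(j)$, which is $o(\sqrt n)$ by \eqref{eq:pq}.

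For the second sum, let $\Psi=\sum_{t\in B}\chi_t^k+\kappa_c(\omega)$. This is a function of $W_A$, $(V_t)_{t\in B}$ and $W_{A'}$, bounded by $Cp$. By (F1) and (F2), $\E_c\Psi$ is obtained by integrating out the third argument, and $\E_{c-1}\Psi$ by integrating out the last two independently. In both cases the error has $L_1$-norm at most $Cp\beta(q)$ and is bounded by $Cp$, so its second moment is $o(p)$. The difference of the two integrals is $d_c^{\,*}$. Lemma \ref{lem:block} now gives
$$
\E\{(\E_c-\E_{c-1})\Delta_c-d_c^{\,*}\}^2\le Cp\,\delta_k+o(p).
$$
Subtracting from the expression in braces its image under $\E_{c-1}$ does not increase the second moment, and makes these expressions orthogonal. Summing over $c$ proves the claim.
\end{proof}

To control conditional variances, we use a version of the Efron-Stein inequality. Let $\Theta$ and $\Theta_1,\ldots,\Theta_m$ be functions of the sample, bounded by $C$, where $\Theta_a$ does not depend on the observations in $I_a\cup I_{a+1}$ (with $I_{m+1}=\emptyset$). By (F2), $(\E_a-\E_{a-1})\Theta_a$ has second moment at most $C\beta(p)$. Since $m\beta(p)\to0$,
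\begin{equation}\label{eq:ES}
\Var\,\Theta=\sum_a\E\{(\E_a-\E_{a-1})\Theta\}^2\le2\sum_a\E(\Theta-\Theta_a)^2+o(1).
\end{equation}

\begin{lemma}\label{lem:clt}
For fixed $k$, there are numbers $s_{n,k}^2\le C(k+1)$ with $d_1(M_{n,k},\Norm(0,s_{n,k}^2))=o(1)$.
\end{lemma}
\begin{proof}
Let $(V_t')$ be an independent copy of $(V_t)$, and put $\Gamma_j=\Cov\{\psi_c(V_0'),\psi_c(V_j')\mid W_A\}$. By (F2), the variance of $d_c^{\,*}$ under $\E_{c-1}$ differs by at most $Cp^2\beta(q)=o(p)$ in $L_1$ from
$$
v_c=\sum_{j\in\mathbb Z}(\#B-|j|)_+\Gamma_j,\qquad\text{where }|\Gamma_j|\le C\beta\big((|j|-2k)_+\big).
$$
We claim that $\E|\Gamma_j-\E\Gamma_j|=o(1)$, uniformly in $c$ and $j$.

Fix $L\ge1$. Define $\Theta$ like $\Gamma_j$, but with $\psi_c$ set to zero on windows whose central point $w$ has $b(w)>L$. Then $|\Gamma_j-\Theta|\le C/L$. Define $\Theta_a$ like $\Theta$, with the observations in $D=A\cap(I_a\cup I_{a+1})$ removed from $\omega$. We have $P\le L\nu$ on $\{b\le L\}$. Hence, by Lemma \ref{lem:local}, $|\Theta-\Theta_a|$ is at most $CL$ times
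$$
\nu\{1\wedge\Lambda_{W_{(A\setminus D)\cup A'}}(\cdot\,;W_D)\},
$$
with $W_{A'}$ integrated out under its marginal law. Apply Jensen's inequality, restore the joint law of $W_A$ and $W_{A'}$ at cost $\beta(p)$, and use Lemma \ref{lem:rare}(c) with $D'=I^+$. This gives
$$
\sum_a\E(\Theta-\Theta_a)^2\le CL^2\,\frac np\,\{p^2n^{-3/2}+n^{-1}+\beta(p)\}=o(1).
$$
By \eqref{eq:ES}, $\Var\,\Theta=o(1)$. Letting $L\to\infty$ proves the claim.

It follows that $\E|v_c-\E v_c|=o(p)$. The sum of the conditional variances in $M_{n,k}$ therefore differs by $o(1)$ in $L_1$ from $s_{n,k}^2=n^{-1}\sum_c\E v_c\le C(k+1)$. The martingale differences are bounded by $Cp/\sqrt n\to0$. Along any sequence of sample sizes, laws, rules and kernels for which $s_{n,k}\to s$, the martingale central limit theorem \citep[Corollary 3.1]{HaH} gives $M_{n,k}\rightsquigarrow\Norm(0,s^2)$. The second moments are bounded, so this convergence holds in $d_1$. A subsequence argument gives the uniform statement.
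\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\bar F_n$ be $F_n$ with all sums averaged. By Lemmas \ref{lem:mart} and \ref{lem:clt}, $n^{-1/2}(\bar F_n-\E\bar F_n)$ is within $C\sqrt{\delta_k}+o(1)$ of $\Norm(0,s_{n,k}^2)$ in $d_1$.

Given the sample, $n^{-1/2}(F_n-\bar F_n)$ is a sum of independent centred variables bounded by $2/\sqrt n$. Let $\Upsilon\le C$ be its conditional variance. By the $L_1$ Berry-Esseen bound \citep[Chapter 3]{CGS}, its conditional law is within $C/\sqrt n$ of $\Norm(0,\Upsilon)$. As in \eqref{eq:lip}, removing an observation changes $n\Upsilon$ by at most $C$. So \eqref{eq:ES} gives $\Var\,\Upsilon\le Cm(p/n)^2+o(1)=o(1)$, and we may replace $\Upsilon$ by $\E\Upsilon$. Altogether,
$$
d_1\big(n^{-1/2}(F_n-\E F_n),\ \Norm(0,s_{n,k}^2+\E\Upsilon)\big)\le C\sqrt{\delta_k}+o(1).
$$
Comparing first absolute moments shows that $s_n$ differs from $(s_{n,k}^2+\E\Upsilon)^{1/2}$ by at most $C\sqrt{\delta_k}+o(1)$. The choice $k=0$ gives $s_n\le C$. Letting first $n$ and then $k$ tend to infinity proves the theorem.
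\end{proof}

\section{Proofs for the Rank Correlations}\label{sec:proofrank}
Let $W_t$ comprise $(X_t,Y_t,Z_t)$ and, in case (I), the variable $U_t$. For a rule of bounded degree with neighbours $J(i)$, put
$$
H(y)=\sum_i\one\{Y_{J(i)}<y\le Y_i\},\qquad Q=\frac1{n^2}\sum_i(r_i-r_{J(i)})_+=\frac1{n^2}\sum_jH(Y_j).
$$
We allow these sums to be averaged. Up to deterministic bounds of order $1/n$, each of $Q_n$ and $Q_n^\circ$ equals such a $Q$. We use the cyclic rule for $Q_n$ in case (I), the averaged trivial rule for $Q_n^\circ$ in cases (I) and (II), and Euclidean rules otherwise.

We first remove the ranks. For continuous i.i.d.\ data, \cite{LH} use a representation of the same kind.

\begin{lemma}\label{lem:ranks}
Assume \eqref{eq:sum}. Put $h_n=\E H/n$ and $G_n=\sum_i\{P^Y((Y_{J(i)},Y_i])+h_n(Y_i)\}$, averaged if $Q$ is. Then
$$
\E\big|nQ-nP^Yh_n-(G_n-\E G_n)\big|=o(\sqrt n).
$$
\end{lemma}
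\begin{proof}
The expression inside the absolute value is $\sum_j\{e(Y_j)-P^Ye\}$, where $e=H/n-h_n$. Let $\bar e$ be the conditional expectation of $e$ given the sample. The contribution of $e-\bar e$ is the conditionally centred sum of $(P_n^Y-P^Y)((Y_{J(i)},Y_i])$, where $P_n^Y$ is the empirical measure. These terms are conditionally independent. By the Glivenko-Cantelli theorem for ergodic sequences, the sum has second moment $o(n)$.

By Theorem \ref{thm:main}, $\sqrt n\,\bar e(y)$ can be coupled with a normal variable of bounded variance at $L_1$-distance at most $\varepsilon_n$. Since $|\bar e|\le1$, we get $\sqrt n\,\E\bar e(y)^2\le C\{\E\bar e(y)^2\}^{1/2}+\varepsilon_n$. Thus $\vartheta_n=\sqrt n\sup_y\E\bar e(y)^2\to0$.

Fix $\epsilon>0$, and split $[1,n]$ into blocks of length between $\ell=\lceil\epsilon\sqrt n\rceil$ and $2\ell$. For the indices $j$ in one block, recompute $\bar e$ without that block and its two neighbours, keeping the factor $1/n$ and the function $h_n$. By \eqref{eq:lip}, this changes $\bar e$ by at most $C\ell/n$. Now decouple the block from the remaining observations and apply (F3). The contribution of the block has $L_1$-norm at most
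$$
C\ell^2/n+C\ell\beta(\ell)+C\{\ell(\vartheta_nn^{-1/2}+\ell^2/n^2)\}^{1/2}.
$$
There are at most $n/\ell$ blocks, so the total is at most $C\epsilon\sqrt n+o(\sqrt n)$. Let $\epsilon\to0$.
\end{proof}

The next lemma identifies the centring. Let $\Xi_t$ be a non-repeating predictor and $J(i)$ its Euclidean nearest neighbours. We include the cyclic rule for a non-repeating $Z_t$ by taking
$$
\Xi_t=F_Z(Z_t-)+U_t\{F_Z(Z_t)-F_Z(Z_t-)\}\in\mathbb R/\mathbb Z,
$$
where $F_Z$ is the distribution function of $Z$. These variables are uniform, almost surely distinct and ordered like the pairs $(Z_t,U_t)$, and the law of $Y_t$ given $\Xi_t$ is its law given $Z_t$. The distance to a neighbour is then the length of the forward arc.

\begin{lemma}\label{lem:mean}
Assume \eqref{eq:sum}. For bounded measurable $f$ with values in a separable Hilbert space,
\begin{equation}\label{eq:lusin}
\frac1n\E\sum_i\|f(\Xi_i)-f(\Xi_{J(i)})\|\to0.
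\end{equation}
For bounded measurable $a,a':E\to\mathbb R$, with $\bar a(\Xi_0)=\E[a(W_0)\mid\Xi_0]$ and $\bar a'$ defined likewise,
\begin{equation}\label{eq:pair}
\frac1n\E\sum_ia(W_i)a'(W_{J(i)})\to\E[\bar a(\Xi_0)\bar a'(\Xi_0)].
\end{equation}
\end{lemma}
\begin{proof}
For $\delta>0$, a bounded set contains a bounded number of points whose nearest neighbour is further away than $\delta$. The expected total number of such points is therefore $o(n)$. This proves \eqref{eq:lusin} for bounded Lipschitz $f$. The general case follows by approximation in $L_1$ and \eqref{eq:degree}.

For $t\in[1,n]$, let $D=[t-p,t+p]\cap[1,n]$ and $\omega=W_{[1,n]\setminus D}$. We claim that, uniformly in $t$,
\begin{equation}\label{eq:isolated}
\E\{1\wedge\Lambda_\omega(W_t;W_D-t)\}\to0.
\end{equation}
As in \eqref{eq:ned}, the times $s$ with $|s-t|>k$ contribute at most $C\{\beta(k)+p/n\}$. By subadditivity, it suffices to treat a single $s$ at a fixed lag from $t$, and we may decouple $(W_t,W_s)$ from $\omega$. Almost surely, $\Xi_t$ and $\Xi_s$ are either distinct points of the support or equal to the same atom. By ergodicity, the number of points of $\omega$ in any set of positive probability tends to infinity. In both cases, therefore, $\rho_\omega(W_t,W_s)+\rho_\omega(W_s,W_t)\to0$ in probability.

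It remains to consider $\sum_i\rho_{\omega-i}(W_i,W_t)\rho_{\omega-i}(W_i,W_s)$. If $\Xi_t=\Xi_s$ is an atom, this is at most $\gamma$ divided by the number of points of $\omega$ at that atom. If $\Xi_t$ and $\Xi_s$ are more than $2\delta$ apart, only points whose nearest neighbour in $\omega$ is further away than $\delta$ contribute. By the Cauchy-Schwarz inequality and Lemma \ref{lem:rare}(a), their expected contribution is at most $\{o(n)\cdot C/n\}^{1/2}$. Letting $\delta\to0$ proves \eqref{eq:isolated}.

By \eqref{eq:isolated} and the computation in Lemma \ref{lem:local}, the law of $J(t)$ given the sample may be replaced by $\lambda_{W_t,\omega}$. Likewise, the conditional mean of $\#\{i\mid J(i)=t\}$ may be replaced by $\sum_{i\in\omega}\rho_{\omega-i}(W_i,W_t)$. Both errors are $o(1)$ in $L_1$. The replacements depend on $W_t$ only through $\Xi_t$, and $W_t$ can be decoupled from $\omega$. Hence, in averages $n^{-1}\E\sum_i$ and up to $o(1)$, we may successively replace $a(W_i)a'(W_{J(i)})$ by
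$$
\bar a(\Xi_i)a'(W_{J(i)}),\qquad \bar a(\Xi_{J(i)})a'(W_{J(i)}),\qquad(\bar a\bar a')(\Xi_{J(i)}),\qquad(\bar a\bar a')(\Xi_i).
$$
The first and third steps use the two replacements, and the other two use \eqref{eq:lusin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank} and Corollary \ref{cor:ci}]
For a non-repeating predictor, \eqref{eq:pair} gives $h_n(y)\to\E\,\Var(\one\{Y\ge y\}\mid\Xi)$. By Lemma \ref{lem:ranks},
$$
\E Q\to\int\E\,\Var(\one\{Y\ge y\}\mid\Xi)\,\mathrm dP^Y(y).
$$
The limit is positive unless $Y$ is a function of $\Xi$ \citep{AC}. Constant predictors are non-repeating. So $\liminf_n\E Q_n^\circ>0$ in all cases, and the second statement follows.

Let $G_n$ and $G_n^\circ$ be the statistics which Lemma \ref{lem:ranks} associates with $Q_n$ and $Q_n^\circ$, and put
$$
F_n=G_n-(1-\tau_n)G_n^\circ.
$$
This is a nearest neighbour statistic with uniformly bounded kernels. By Theorem \ref{thm:main} and Lemma \ref{lem:ranks}, $Q_n^\circ-\E Q_n^\circ\to0$ in probability. On $\{Q_n^\circ>0\}$,
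\begin{equation}\label{eq:ratio}
\theta_n-\tau_n=-\frac{Q_n-\E Q_n-(1-\tau_n)(Q_n^\circ-\E Q_n^\circ)}{Q_n^\circ}=-\frac{F_n-\E F_n}{n\,\E Q_n^\circ}+o_{\Prob}(n^{-1/2}).
\end{equation}
Theorem \ref{thm:main} proves the first statement, with $\sigma_n=s_n/\E Q_n^\circ$.

Now let the data be i.i.d. Given the sample, $Q_n$, $Q_n^\circ$ and $F_n/n$ have bounded differences $C/n$ in the randomly chosen neighbours. By \eqref{eq:degree}, their conditional means have bounded differences $C/n$ in the observations. Two applications of the bounded difference inequality show that each deviates from its mean by more than $x$ with probability at most $4e^{-cnx^2}$. Since $|\theta_n|\le1+n^3$, the event $\{Q_n^\circ<\E Q_n^\circ/2\}$ is negligible for $\E\theta_n$. Off this event, replacing the denominator $Q_n^\circ$ in \eqref{eq:ratio} by its mean causes an $L_1$-error of order $1/n$. The numerator is centred, and the third statement follows.

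For the corollary, decouple the $K$ stretches and pass to a subsequence along which $\sigma_n\to\sigma$. The $K$ normalised statistics converge to independent $\Norm(0,\sigma^2)$ variables. If $\sigma>0$, Student's law applies. If $\sigma=0$, the probability tends to $1$ for every $\delta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
The tail bound just proved and Theorem \ref{thm:main} give $\Var(F_n)/n-s_n^2\to0$. It therefore suffices to bound $\Var(F_n)$ from below.

Let $\Xi_i$ be the full predictor, and let $M(i)$ denote its neighbour also in case (I). Condition on all predictors and neighbours. The $Y_i$ are then independent. Put
$$
e_i(y)=\one\{Y_i\ge y\}-\Prob(Y_i\ge y\mid\Xi_i),
$$
and let $C_i=C(\Xi_i)\in L_2(P^Y\otimes P^Y)$ be its conditional covariance kernel. Almost surely, $C_i\ne0$ if the conditional law of $Y_i$ is non-degenerate. Indeed, if $y<y'$ are independent draws from that law, then almost surely $e_i$ has positive variance on $(y,y']$. This interval has positive $P^Y$-measure, because $P^Y$-almost every $y'$ has this property for all $y<y'$.

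The doubly centred part of $P^Y((Y_j,Y_i])$ is $-\int e_ie_j\,\mathrm dP^Y$, with conditional second moment $\langle C_i,C_j\rangle\ge0$. By the orthogonality of the Hoeffding decomposition,
$$
\Var(F_n)\ge\E\sum_{i<j}c_{ij}^2\langle C_i,C_j\rangle,\qquad c_{ij}=m_{ij}-(1-\tau_n)n_{ij}.
$$
Here $m_{ij}=\one\{M(i)=j\}+\one\{M(j)=i\}$. In case (III), $n_{ij}$ is defined in the same way from $N$, and otherwise $n_{ij}=2/(n-1)$.

In cases (I) and (II), keep the pairs $\{i,M(i)\}$, each of which is listed at most twice. By \eqref{eq:lusin}, $\liminf_n\Var(F_n)/n\ge\E\|C_1\|^2/2>0$.

In case (III), the assumption provides balls $O$ and $O'$ at positive distance such that
$$
\E\big[\|C_1\|^2\,\one\{Z_1\in O\}\,\Prob(Z_1\in O'\mid X_1)\big]>0.
$$
By \eqref{eq:pair}, this is the limit of $n^{-1}\E\sum_{i\in\mathcal I}\|C_i\|^2$, where $\mathcal I=\{i\mid Z_i\in O,\ Z_{N(i)}\in O'\}$. The expected number of $M$-edges at least as long as the distance between $O$ and $O'$ is $o(n)$. We may thus restrict $\mathcal I$ to indices with $m_{i,N(i)}=0$. For these, $|c_{i,N(i)}|\ge1-\tau_n$. Also $n_{i,M(i)}\le1$, and so $c_{i,M(i)}\ge\tau_n$.

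If $T>0$, keep the pairs $\{i,M(i)\}$, $i\in\mathcal I$, and apply \eqref{eq:lusin}. If $T=0$, then $C_i$ is a function of $X_i$ alone. In this case keep the pairs $\{i,N(i)\}$, $i\in\mathcal I$, and apply \eqref{eq:lusin} to the predictor $X$. Either way, $\liminf_n\Var(F_n)/n>0$.
\end{proof}

\section{Proofs for the Counterexamples}\label{sec:proofsharp}
The first example uses a predictor which stays constant over heavy-tailed stretches of time.

\begin{proof}[Proof of Theorem \ref{thm:rate}]
We may assume that $a\le1$. Let $L_s$, $s\in\mathbb Z$, be i.i.d.\ with
$$
\Prob(L_s=2^k)=2^{-k-1}\{a(2^k)-a(2^{k+1})\},\qquad k\ge1,
$$
and the remaining mass at $1$. Then $\E(L_0-n)_+\le a(n)/2$ for $n\ge1$, while $\E L_0^2\ge\frac14\sum_{k\ge1}2^ka(2^k)=\infty$. Let $\epsilon_s$ and $\epsilon_s'$ be independent fair bits, and set
$$
s(t)=\min\{s\le t\mid s+L_s>t\},\qquad Z_t=\epsilon_{s(t)},\qquad Y_t=Z_t\epsilon_t'.
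$$
Resample all variables with index $s\le0$. This leaves the sequence from time $n$ onwards unchanged, unless $s+L_s>n$ for some $s\le0$ in one of the two versions. Hence $\beta(n)\le2\E(L_0-n)_+\le a(n)$.

Let $\pi_n$ be the mean of $Z_1,\ldots,Z_n$. Then $n(\pi_n-\frac12)=\sum_s(\epsilon_s-\frac12)K_{s,n}$, where $K_{s,n}=\#\{t\in[1,n]\mid s(t)=s\}$. The event $\{s(t)=t\}$ has positive probability and is independent of $L_t$. On it, $K_{t,n}=L_t$ whenever $1\le t\le n-L_t$. Truncation and the ergodic theorem give $n^{-1}\sum_sK_{s,n}^2\to\infty$ almost surely. By the Paley-Zygmund inequality, applied conditionally on $(L_s)$, the variables $\sqrt n(\pi_n-\frac12)$ are not tight. They are symmetric, so no other centring makes them tight.

Let $n_1=\sum_iY_i$, and let $n_2$ be the number of changes in $Y_{[1]},\ldots,Y_{[n]}$. Then $\xi_n=1-nn_2/\{2n_1(n-n_1)\}$. Conditioning on the predictors and their order shows that both $n_1$ and $n_2$ equal $n\pi_n/2+\mathcal O_{\Prob}(\sqrt n)$. Since $\pi_n\to1/2$,
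$$
\xi_n=1-\frac1{2-\pi_n}+\mathcal O_{\Prob}(n^{-1/2}),
$$
and the claim follows.
\end{proof}

The second example uses the fact that the null variance depends on the dimension, while a law can look one-dimensional at some scales and two-dimensional at others.

\begin{proof}[Proof of Theorem \ref{thm:nolimit}]
Suppose that $Z\in\mathbb R^d$ has a density which is continuous on its support, and that $Y$ is continuous and independent of $Z$. By Theorem 3.1 of \cite{SDH}, $\sqrt n\,T_n(Y,Z)\rightsquigarrow\Norm(0,v_d)$ with $v_d=\frac25+\frac25\mathfrak q_d+\frac45\mathfrak o_d$. Here $\mathfrak q_d$ is the volume of a unit ball divided by that of the union of two unit balls whose centres are at distance $1$, and
$$
\mathfrak o_d=\iint_{|x|\vee|y|<|x-y|}\exp\big[-\mathrm{vol}\{B(x,|x|)\cup B(y,|y|)\}\big]\,\mathrm dx\,\mathrm dy.
$$
We have $\mathfrak q_1=2/3$ and $\mathfrak o_1=1/2$, so $v_1=16/15$.

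Bounding the volume of a union by the sum of the volumes gives $\mathfrak q_2\ge1/2$. It also shows that $\mathfrak o_2$ is at least the probability of $|x|\vee|y|<|x-y|$ for independent $x,y$ with density $e^{-\pi|x|^2}$. This event says that the cosine of their angle is less than $\varrho/2$, where $\varrho$ is the ratio of the smaller to the larger length. As $|x|^2/(|x|^2+|y|^2)$ is uniform, $\E\varrho=\pi/2-1$. Therefore
$$
\mathfrak o_2\ge\frac12+\frac1\pi\E\arcsin(\varrho/2)\ge\frac34-\frac1{2\pi}>\frac7{12},
$$
and so $v_2>v_1$.

Let $\mathcal M$ be the set of laws on $[0,1]^2$ for which $|Z_1-Z_2|\ne|Z_1-Z_3|$ almost surely. Its elements are atomless. The probability of a tie is upper semicontinuous in the weak topology, so $\mathcal M$ is a $G_\delta$ subset of a compact metric space, and hence a Baire space. For fixed $n$, the law of $\sqrt n\,T_n$ is continuous on $\mathcal M$, because the nearest neighbour graph is locally constant in the absence of ties.

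Finite mixtures of uniform laws on disjoint closed squares are dense in $\mathcal M$, and give the limit $\Norm(0,v_2)$. Finite mixtures of uniform laws on disjoint closed segments are dense as well. For these, with probability tending to one, every point has its nearest neighbour on its own segment. The graph is then the same as if the segments were placed far apart on a line, and the limit is $\Norm(0,v_1)$.

For $d\in\{1,2\}$ and $k\ge1$, consider the laws in $\mathcal M$ for which some $\sqrt n\,T_n$ with $n\ge k$ has bounded Lipschitz distance less than $1/k$ from $\Norm(0,v_d)$. These sets are open and dense. By Baire's theorem they have a common element, which has the required property.
\end{proof}

\begin{thebibliography}{99}
\bibitem[Azadkia and Chatterjee(2021)]{AC} M. Azadkia and S. Chatterjee. A simple measure of conditional dependence. \emph{Ann. Statist.} 49, 2021.
\bibitem[Bickel and Breiman(1983)]{BB} P. J. Bickel and L. Breiman. Sums of functions of nearest neighbor distances, moment bounds, limit theorems and a goodness of fit test. \emph{Ann. Probab.} 11, 1983.
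\bibitem[Chatterjee(2008)]{C08} S. Chatterjee. A new method of normal approximation. \emph{Ann. Probab.} 36, 2008.
\bibitem[Chatterjee(2021)]{C21} S. Chatterjee. A new coefficient of correlation. \emph{J. Amer. Statist. Assoc.} 116, 2021.
\bibitem[Chen et~al.(2011)]{CGS} L. H. Y. Chen, L. Goldstein and Q.-M. Shao. \emph{Normal Approximation by Stein's Method}. Springer, 2011.
\bibitem[Deb et~al.(2020)]{DGS} N. Deb, P. Ghosal and B. Sen. Measuring association on topological spaces using kernels and geometric graphs. arXiv:2010.01768, 2020.
\bibitem[Dehling et~al.(1986)]{DDP} H. Dehling, M. Denker and W. Philipp. Central limit theorems for mixing sequences of random variables under minimal conditions. \emph{Ann. Probab.} 14, 1986.
\bibitem[Dette et~al.(2013)]{DSS} H. Dette, K. F. Siburg and P. A. Stoimenov. A copula-based non-parametric measure of regression dependence. \emph{Scand. J. Stat.} 40, 2013.
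\bibitem[Gao et~al.(2026)]{GHL} M. Gao, F. Han and Q. Li. Limit theorems of Azadkia-Chatterjee's conditional graph correlation. arXiv:2606.15433, 2026.
\bibitem[Hall and Heyde(1980)]{HaH} P. Hall and C. C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.
\bibitem[Han and Huang(2024)]{HH} F. Han and Z. Huang. Azadkia-Chatterjee's correlation coefficient adapts to manifold data. \emph{Ann. Appl. Probab.} 34, 2024.
\bibitem[Ibragimov(1962)]{I} I. A. Ibragimov. Some limit theorems for stationary processes. \emph{Theory Probab. Appl.} 7, 1962.
\bibitem[Ibragimov and M\"uller(2010)]{IM} R. Ibragimov and U. K. M\"uller. $t$-statistic based correlation and heterogeneity robust inference. \emph{J. Bus. Econom. Statist.} 28, 2010.
\bibitem[Kesten and Lee(1996)]{KL} H. Kesten and S. Lee. The central limit theorem for weighted minimal spanning trees on random points. \emph{Ann. Appl. Probab.} 6, 1996.
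\bibitem[Kroll(2024)]{K} M. Kroll. Extension of process convergence with application to Chatterjee's rank correlation. arXiv:2408.11547, 2024.
\bibitem[Lin and Han(2022)]{LH} Z. Lin and F. Han. Limit theorems of Chatterjee's rank correlation. arXiv:2204.08031, 2022.
\bibitem[Penrose and Yukich(2001)]{PY} M. D. Penrose and J. E. Yukich. Central limit theorems for some graphs in computational geometry. \emph{Ann. Appl. Probab.} 11, 2001.
\bibitem[Rio(2017)]{R} E. Rio. \emph{Asymptotic Theory of Weakly Dependent Random Processes}. Springer, 2017.
\bibitem[Shi et~al.(2024)]{SDH} H. Shi, M. Drton and F. Han. On Azadkia-Chatterjee's conditional dependence coefficient. \emph{Bernoulli} 30, 2024.
\bibitem[Stone(1977)]{S} C. J. Stone. Consistent nonparametric regression. \emph{Ann. Statist.} 5, 1977.
\bibitem[Viennet(1997)]{V} G. Viennet. Inequalities for absolutely regular sequences: application to density estimation. \emph{Probab. Theory Related Fields} 107, 1997.
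\end{thebibliography}
\end{document}
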